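\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}
\newcommand{\topic}[1]{\vspace{0.2cm}\noindent\underline{#1}\vspace{0.15cm}\par}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\begin{document}

\title{Generalized parton distributions from the ERBL region}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
Proton reactions at J-PARC have been proposed as a probe of generalized parton distributions (GPDs) in the ERBL region $|x|<\xi$. We prove that this region, together with its scale dependence, determines the GPDs at all $x$, and that one value of the skewness $\xi$ and of the momentum transfer is enough. Through next-to-leading order, a flavor-nonsinglet GPD is fixed by its values and its first scale derivative on an arbitrarily short ERBL interval. At leading order, two scales suffice for a nonsinglet GPD, and three scales of the quark singlet also fix the gluon. A leading-order formula is given for the moments, including the isovector angular momentum. Its error is $\varepsilon^{(2/\pi)\arcsin\xi}$ up to logarithms for a data error $\varepsilon$, and no method has a better exponent. In the last part, we show that the scale dependence cannot be replaced by polynomiality at fixed momentum transfer.
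\end{abstract}
\maketitle

\section{Introduction}

A generalized parton distribution (GPD) depends on a momentum fraction $x$, the skewness $\xi$, the squared momentum transfer $t$, and a scale $\mu$ \cite{diehl}. The $x$ range consists of the ERBL region $\cE=(-\xi,\xi)$ and the DGLAP region $\cD=\{\xi<|x|<1\}$. Among the J-PARC projects surveyed in Ref.~\cite{kumano} is the study of GPDs in $\cE$ by $pp\to pn\pi$ and $pp\to p\Delta\pi$, which was worked out further in Ref.~\cite{kss}. Its motivation is the quark angular momentum. That quantity is an integral over all $x$ \cite{ji}, so one must ask how much the ERBL region knows about the rest of the distribution.

The known relations between the two regions rest on Lorentz covariance and use the $\xi$ dependence. The DGLAP region fixes the ERBL region up to $D$-term-like contributions, even if only part of it is known \cite{covariant}. The converse restoration of the outer region from the central one is discussed in Sec.~3.3 of Ref.~\cite{kmp}, which is the closest earlier statement to ours. However, only part of the $\xi$ range is physical at a given $t$, and we show below that this part is not enough.

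QCD evolution was suggested as another source of information in Ref.~\cite{freund}. For deeply virtual Compton scattering, ``shadow'' GPDs were later found whose effect stays very small under evolution \cite{shadow}. A recent Bayesian analysis, which includes two $2\to3$ processes, also leaves large pointwise uncertainties \cite{pixel}.

Here we prove that ERBL values at a \emph{single} $(\xi,t)$ and at finitely many scales determine the whole GPD. Polynomiality, positivity, and models are not used for this purpose. We also find the optimal rate at which the moments can be recovered. To our knowledge, these results are new. They take GPD values as the input, and the separate problem of obtaining such values from cross sections is commented on in the summary.

The evolution equation is introduced first. Next come two uniqueness theorems and the reconstruction of moments. We then treat data at a single scale, and close with a summary.

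\section{Evolution of GPDs}

We fix $t$, $0<\xi<1$, and the number of flavors $1\le n_f\le6$. A GPD $F(x)$ is taken to be integrable and zero for $|x|>1$, and $\dot F=dF/d\ln\mu^2$. The $p\to n$ and $N\to\Delta$ transition GPDs are isovector, so they obey nonsinglet evolution.

In the variable $X=(x+\xi)/(2\xi)$, the ERBL region is $0<X<1$. We write $\bar X=1-X$, and likewise for other variables. The Fourier transform of the nonsinglet light-ray evolution equation \cite{bm} reads, for a test function $\phi$,
\begin{align}
\int dX\,\phi\,\dot F=\int dY\,F(Y)\Big\{c\,\phi(Y)
&+\int_0^1\! d\alpha\,w(\alpha)\big[\phi(\bar\alpha Y)+\phi(Y+\alpha\bar Y)-2\phi(Y)\big]\nonumber\\
&+\int_0^1\! d\alpha\int_0^{\bar\alpha}\! d\beta\,g(\alpha,\beta)\,\phi(\bar\alpha Y+\beta\bar Y)\Big\},
\label{evol}
\end{align}
with $g(\alpha,\beta)=g(\beta,\alpha)$. At leading order (LO),
\begin{equation}
(c,\,w,\,g)=\frac{\alpha_sC_F}{2\pi}\Big(-\frac12,\ \frac{\bar\alpha}{\alpha},\ 1\Big).
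\label{lo}
\end{equation}
At next-to-leading order (NLO), there is also a contribution from $\alpha+\beta>1$. The substitution $(\alpha,\beta)\to(\bar\beta,\bar\alpha)$ gives it the form of the last term of Eq.~(\ref{evol}) with $F(\bar Y)$ in place of $F(Y)$. At NLO we therefore treat the even and odd parts in $x$ separately and absorb this contribution into $g$. Its sign, which differs between the vector and axial cases, plays no role.

\topic{Analytic structure of the kernel}

Let $\mathcal P$ be the algebra of functions $\psi$ on $(0,1)$ with the following properties for some integer $p$:
\begin{itemize}
\item[(i)] $\psi$ continues analytically along every path in $\mathbb C\setminus\{0,1\}$;
\item[(ii)] near $z=0$, $\psi(z)=\sum_{k\le p}\psi_k(z)\ln^kz$ with $\psi_k$ holomorphic at $0$;
\item[(iii)] each branch is $O(|\ln|1-z||^p)$ as $z\to1$ with $\arg(1-z)$ bounded.
\end{itemize}
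It contains polynomials, $\ln z$, $\ln\bar z$, $(\ln\bar z)/z$, and ${\rm Li}_2(z)$. With $\tau=\alpha\beta/(\bar\alpha\bar\beta)$, we call a kernel \emph{admissible} if
\begin{equation}
w(\alpha)=\frac{\Gamma}{\alpha}+\psi(\alpha),\qquad \Gamma\ne0,\qquad
g=\sum_{\rm finite}\psi^{(1)}(\alpha)\,\psi^{(2)}(\beta)\,\psi^{(3)}(\tau),
\label{adm}
\end{equation}
where all the $\psi$'s belong to $\mathcal P$.

The LO kernel is admissible. So is the NLO kernel in the $\overline{\rm MS}$ scheme, given in Eqs.~(12), (49), and (54) of Ref.~\cite{bm}. Indeed, after using $\ln(1-\alpha-\beta)=\ln\bar\tau+\ln\bar\alpha+\ln\bar\beta$, those equations contain only products of the five types of functions just listed, apart from the pole $\Gamma/\alpha$. The part from $\alpha+\beta>1$ becomes a multiple of $\ln^2\bar\tau-2\tau\ln\bar\tau$. The residue is the cusp anomalous dimension,
\[
\Gamma=\frac{\alpha_sC_F}{2\pi}\Big\{1+\frac{\alpha_s}{4\pi}\Big[\Big(\frac{67}{9}-\frac{\pi^2}{3}\Big)C_A-\frac{10}{9}n_f\Big]\Big\}>0 .
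\]

\topic{Evolution outside the support}

Suppose that $F$ vanishes near a point $X\in(0,1)$. For $Y>X$, the line $\bar\alpha Y+\beta\bar Y=X$ crosses the integration triangle from $(1-X/Y,\,0)$ to $(\bar X,X)$. We parametrize this segment by $u\in[0,1]$, and obtain the case $Y<X$ by reflection:
\begin{align}
\dot F(X)&=\int_{Y>X}dY\,f(X,Y)F(Y)+\int_{Y<X}dY\,f(\bar X,\bar Y)F(Y),\label{off}\\
f(X,Y)&=\frac{w(\alpha_0)}{Y}+\frac XY\int_0^1du\,g(\alpha_u,\beta_u),\label{f}
\end{align}
where
\begin{equation}
\alpha_u=1-\frac{X}{Y_u},\quad \beta_u=uX,\quad
\bar\tau_u=\frac{(1-u)Y_u}{Y(1-uX)},\quad
\frac1{Y_u}=\frac{1-u}{Y}+u .
\label{path}
\end{equation}
The point $Y_u$ moves monotonically from $Y$ to $1$.

For nonreal $X$ and $0<u<1$, the numbers $\alpha_u$, $\beta_u$, and $\tau_u$ are nonreal. The ends $u=0,1$ produce only integrable logarithms, by (ii) and (iii). Hence $f(X,Y)$ continues holomorphically from the interval $0<X<\min(1,Y)$ to both half planes. The bounds are locally uniform in $X$ and in $Y>0$.

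\section{GPDs from data in the ERBL region}

All the equations are linear. To show that some data determine a GPD, it is therefore enough to show that zero data imply a zero GPD.

\subsection{One scale and its derivative}

\noindent\textbf{Theorem 1.} \emph{Let $F$ evolve by Eq.~(\ref{evol}) with an admissible kernel. This includes every nonsinglet vector or axial GPD at LO, and its even and odd parts at NLO. If $F$ and $\dot F$ vanish at one scale on a nonempty open interval $I\subset\cE$, then $F=0$ for all $x$.}

\vspace{0.15cm}
A property of this kind is called antilocality. It is known for the fractional and logarithmic Laplacians, and analytic continuation is a standard tool for it \cite{antilocal}. In the present case the kernel changes its form at $x=\pm\xi$, so the continuation has to be carried around these points.

\topic{Edge of the support}

\noindent\textbf{Lemma.} \emph{Let $G$ be integrable, with compact support in $[b,\infty)$ if $0<b<1$, or in $[1,b]$ if $b>1$. If
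\[
R_G(X)=\int dY f(X,Y)\,G(Y),\qquad {\rm Im}\,X>0,
\]
extends holomorphically to a disc about $b$, then $G=0$ near $b$.}

\vspace{0.15cm}
\noindent\emph{Proof.} Fix small $\delta,u_1>0$. The near part of $f$ consists of the $w$ term and the piece $0\le u\le u_1$ of Eq.~(\ref{f}), both restricted to $|Y-b|<\delta$. The remainder is the far part.

We first show that the far part extends holomorphically to a disc about $b$. In this part $Y_u$ keeps a positive distance from $b$, so $\alpha_u$ stays away from zero for $X$ near $b$. By (i), $g$ can be singular only on the five lines $\alpha\beta\bar\alpha\bar\beta(1-\alpha-\beta)=0$. The ends $u=0,1$ lie on $\beta=0$ and $\alpha+\beta=1$, and they give integrable logarithms as before.

If $b<1$, no other point of the path lies on one of the lines. If $b>1$, there is one such point, namely $\beta_u=1$ at $u=1/X$. It lies below the real $u$ axis for ${\rm Im}\,X>0$, so we may indent the path upward around $u=1/b$. No other line is met there, because at $u=1/b$ and $X=b$ we have
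\[
\alpha_u=-\frac{b-1}{Y},\qquad \bar\alpha_u>1,\qquad \beta_u=1,\qquad 1-\alpha_u-\beta_u=\frac{b-1}{Y}.
\]
After the indentation, $X$ may move freely in a small disc about $b$. By compactness, the disc and the bounds are uniform in $Y$.

In the near part, $\alpha_u$, $\beta_u$, and $\tau_u$ are all small. Property (ii) and the identity $\ln\tau=\ln\alpha+\ln\beta-\ln\bar\alpha-\ln\bar\beta$ bring it to the form
\begin{equation}
\frac{\Gamma}{Y-X}+\int dm(u)\sum_{k\le p}g_k(X,Y,u)\,\ln^k\!\Big(1-\frac X{Y_u}\Big),
\label{near}
\end{equation}
with a larger $p$ if necessary. Here $dm$ is $du$ on $(0,u_1]$ plus a unit mass at $u=0$, which represents the $w$ term. The $g_k$ are holomorphic in $X$ near $b$. They are bounded by $C(1+|\ln u|)^p$ for $u>0$, and by $C$ at $u=0$.

The points $b$, $Y$, $Y_u$, $1$ lie in this order on the real axis. Thus Eq.~(\ref{near}) continues from the upper half plane to the disc slit along the ray from $b$ toward $1$. Its logarithms jump at a point $X$ of the slit only if $Y_u$, and hence $Y$, lies between $b$ and $X$. By hypothesis, the total jump of $R_G$ is zero. Taking boundary values in $L^1$, we find for almost every $X$ on the slit
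\begin{equation}
2\pi i\,\Gamma\,G(X)+\int_b^XdY\,J(X,Y)\,G(Y)=0,\qquad
|J|\le C\big(1+|\ln|X-Y||\big)^p .
\label{volterra}
\end{equation}
In the bound on $J$, the integral over $u>0$ is finite uniformly, since $\partial_uY_u$ stays away from zero.

Let $\|G\|_\eta$ be the $L^1$ norm on the first segment of length $\eta$ of the slit. The Volterra equation (\ref{volterra}) gives
\[
2\pi|\Gamma|\,\|G\|_\eta\le C\eta\,(1+|\ln\eta|)^p\,\|G\|_\eta .
\]
Hence $\|G\|_\eta=0$ for small $\eta$. \hfill$\square$

\topic{Proof of Theorem 1}

Let $(b_-,b_+)\subset(0,1)$ be the largest open interval that contains $I$ and on which $F=0$. Both terms of Eq.~(\ref{off}) are holomorphic on this interval and in the two half planes. Their sum vanishes on $I$, so it vanishes identically.

Suppose that $b_+<1$. The second term is holomorphic near $X=b_+$, because $0<\bar b_+<\min(1,\bar b_-)$ and $\bar Y\ge\bar b_-$. The first term is then holomorphic there too. The lemma gives $F=0$ near $b_+$, which contradicts maximality. Thus $b_+=1$, and by reflection $b_-=0$.

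Now suppose that $F$ is not zero on $Y>1$, and let $b>1$ be the upper end of its support. The second term of Eq.~(\ref{off}) involves $f(\bar X,\bar Y)$ with $\bar Y\ge1$. Continue it from ${\rm Im}\,X>0$ to $X=b$, where $\bar X<0$. For $0<u<1$, Eq.~(\ref{path}) with barred arguments gives $\alpha_u>1$, $\beta_u<0$, and $0<\bar\tau_u<1$. None of the five lines is met, and the ends again give only logarithms. The second term is therefore holomorphic near $b$, and so is the first. The lemma gives $F=0$ near $b$, which is a contradiction. The region $Y<0$ follows by reflection. \hfill$\square$

\vspace{0.15cm}
The theorem fails for intervals in $\cD$. The arguments of $\phi$ in Eq.~(\ref{evol}) lie in the convex hull of $0$, $1$, and $Y$. Hence a GPD supported in $|x|\le x_0$, with $x_0\ge\xi$, never appears at $|x|>x_0$.

\subsection{Finitely many scales}

At LO, the derivative can be replaced by finite steps in $\mu$, and gluons can be included. Let $\Sigma$ be the unpolarized quark singlet, which is odd in $x$. Let $F_g$ be the gluon GPD, which is even.

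\vspace{0.15cm}
\noindent\textbf{Theorem 2.} \emph{Under LO evolution, the values of $F$ on any nonempty open interval $I\subset\cE$ at any $m+1$ distinct scales determine the following GPDs for all $x$:}
\begin{itemize}
\item[] $m=1$: \emph{$F$ itself, if $F$ is a nonsinglet;}
\item[] $m=2$: \emph{$\Sigma$ and $F_g$, if $F=\Sigma$;}
\item[] $m=3$: \emph{$F_{ns}$, $\Sigma$, and $F_g$, if $F=F_{ns}+c_\Sigma\Sigma$ with $F_{ns}$ an odd nonsinglet and $c_\Sigma\ne0$.}
\end{itemize}

The proof uses complex conformal spin, in the spirit of Ref.~\cite{spin}. It also uses Carlson's theorem \cite{boas}: a holomorphic function of exponential type in a right half plane is zero if it vanishes at the integers there and has type less than $\pi$ along the boundary line.

\topic{A relation among the scales}

Put $s=\int d\ln\mu^2\,\alpha_s/(2\pi)$, and order the scales as $s_0<\dots<s_m$. With the Legendre function $P_N$, the conformal moments are
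\[
f_N(s)=\int dx\,P_N'(x/\xi)\,F(x,s),\qquad N=1,2,\dots
\]
At LO, they evolve like the $N$-th Mellin moments of parton densities, up to a rescaling of the gluon moment \cite{diehl}. Thus $f_N(s)$ is a combination of $m$ exponentials $e^{s\lambda_j(N)}$. The $\lambda_j$ are the nonsinglet moment $P_{qq}(N)$, the two eigenvalues $\lambda_\pm(N)$ of the singlet matrix, or all three. For $m\ge2$, this applies to even $N$, and $f_N=0$ for odd $N$.

In every case we have, for all integers $N\ge2$,
\begin{equation}
\sum_{k=0}^mc_k(N)f_N(s_k)=0,\qquad
c_k=(-1)^k\,\frac{\det\,(e^{s_i\lambda_j})_{i\ne k}}{\prod_{j<l}(\lambda_l-\lambda_j)} .
\label{rel}
\end{equation}
Each $c_k$ is an entire symmetric function of the $\lambda_j$. It is therefore holomorphic in $N$ away from the poles of the splitting-function moments, which lie at integers $N\le1$. It is also a determinant of divided differences of exponentials. Since $\lambda_j=O(\ln|N|)$, it is polynomially bounded for ${\rm Re}\,N\ge2$.

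\topic{Separation of the two sides of the interval}

Let $F$ vanish at all $m+1$ scales on $I=(-\xi\cos\vartheta_b,\ \xi\cos\vartheta_a)$. We may take $\vartheta_a,\vartheta_b>0$, and $I$ is nonempty exactly when $\vartheta_a+\vartheta_b<\pi$. Define the entire functions
\[
a_k(N)=\int_{x>I}dx\,P_N'(x/\xi)F(x,s_k),\qquad
b_k(N)=\int_{x<I}dx\,P_N'(-x/\xi)F(x,s_k).
\]
At positive integers, $f_N(s_k)=a_k-(-1)^Nb_k$.

The Mehler--Dirichlet integrals give
\begin{align*}
|P_N(\cos\vartheta)|&\le P_{-1/2}(\cos\vartheta)\,e^{\vartheta|{\rm Im}N|},\\
|P_N(\cosh\eta)|&\le P_{-1/2}(\cosh\eta)\,e^{\eta|{\rm Re}N+1/2|}.
\end{align*}
We also have $(1-v^2)P_N'(v)=N(N+1)\int_v^1P_N$. It follows that
\[
|a_k|\le C(1+|N|)^2e^{C|{\rm Re}N|+\vartheta_a|{\rm Im}N|},
\]
and the same bound holds for $b_k$ with $\vartheta_b$.

Set $A=\sum c_ka_k$ and $B=\sum c_kb_k$. By Eq.~(\ref{rel}), the two functions
\[
e^{\mp i(\pi+\vartheta_b-\vartheta_a)N/2}\,\big[A(N)-e^{\pm i\pi N}B(N)\big]
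\]
vanish at the integers $N\ge2$. Their type in the imaginary direction is at most $(\pi+\vartheta_a+\vartheta_b)/2<\pi$. By Carlson's theorem both are zero. Hence $A=B=0$ throughout the domain of the $c_k$.

\topic{The pole at $N=-1$}

The residue of a moment at $N=-1$ is the coefficient of $z$ in the splitting function. For the nonsinglet and the singlet, these coefficients are
\[
C_F\qquad\text{and}\qquad\begin{pmatrix}C_F&-2n_f\\ C_F&4C_A\end{pmatrix}.
\]
Hence $\lambda_j=r_j/(N+1)+O(1)$, where the $r_j$ are among
\[
\frac43,\qquad \frac{20}3\pm\frac12\sqrt{\frac{32}3\Big(\frac{32}3-n_f\Big)} .
\]
These three numbers are positive and distinct.

As $N\downarrow-1$, one term dominates the determinant in $c_k$: the one that pairs the $s_i$ and the $r_j$ in the same order. That determinant therefore behaves as a nonzero constant times $e^{E_k/(N+1)}$. Since $r_j>0$, we have $E_0>E_1>\dots>E_m$.

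Suppose that $k$ is the smallest index with $a_k\not\equiv0$. Then $A=0$ forces $a_k=O(e^{-\epsilon/(N+1)})$ for some $\epsilon>0$, which is impossible for a nonzero entire function. Thus all $a_k$ vanish, and in the same way all $b_k$ vanish. The $P_N'$ with integer $N\ge1$ span the polynomials, so $F=0$ at each scale. This proves the case $m=1$.

For $m\ge2$ and even $N\ge2$, the off-diagonal elements of the singlet matrix have a positive product. Hence $\lambda_-<P_{qq}<\lambda_+$, and both eigenvectors have nonzero quark components. A nontrivial sum of $m$ distinct real exponentials has at most $m-1$ real zeros. Each mode therefore vanishes separately, and so do all the conformal moments of $F_{ns}$, $\Sigma$, and $F_g$. This completes the proof of Theorem 2. \hfill$\square$

\subsection{Moments and angular momentum}

Uniqueness alone gives no error estimate. We now take a real nonsinglet $F$ at LO, known on all of $\cE$, and reconstruct $m_n=\int_{-1}^1dx\,x^nF$. For $F=(H+E)^{u-d}$, the number $m_1/2$ is the isovector angular-momentum form factor, which does not depend on $\xi$ \cite{ji}.

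Subtract from $\dot F$ on $\cE$ the part generated by $F|_{\cE}$ through Eq.~(\ref{evol}), and divide by $\alpha_sC_F/(2\pi)$. The remainder $R(x)$ is computable from ERBL data alone. It measures the flow of partons from $\cD$ into $\cE$. By Eqs.~(\ref{lo}), (\ref{off}), and (\ref{f}),
\begin{equation}
R(z)=\int_{\cD}dy\,\frac{{\rm sgn}(y)F(y)}{y-z}+\frac{h_+(z-\xi)-h_-(z+\xi)}{2\xi},\qquad
h_\pm=\int_{\pm y>\xi}\frac{F(y)\,dy}{|y|+\xi}.
\label{R}
\end{equation}
This formula extends $R$ holomorphically off the closure of $\cD$. Below, $C$ and $C'$ are positive constants that depend only on $n$ and $\xi$.

\vspace{0.15cm}
\noindent\textbf{Theorem 3.} \emph{Suppose that $\|F\|_{L^2(\cD)}\le M$, and that $F$ and $R$ are known on $\cE$ with $L^2$ errors at most $\varepsilon$. Let $\lambda=\ln(M/\varepsilon)\ge1$ and
\begin{equation}
\kappa=\frac2\pi\arcsin\xi .
\label{kappa}
\end{equation}
Then Eqs.~(\ref{contour}) and (\ref{carleman}) below give $m_n$ with an error at most $CM(\varepsilon/M)^\kappa\lambda^{1+n/2}$. Conversely, every method has a worst-case error of at least $C'M(\varepsilon/M)^\kappa\lambda^{-5/2}$.}

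\topic{Reconstruction formula}

Let $C_\pm$ be the counterclockwise boundaries of the half discs $|z|<\rho$, $\pm{\rm Re}\,z>0$, with $\rho^2=4+\lambda$. The linear term of Eq.~(\ref{R}) drops out of closed contour integrals, so that
\begin{equation}
m_n=\int_{\cE}dx\,x^nF(x)+\frac1{2\pi i}\Big(\oint_{C_-}-\oint_{C_+}\Big)dz\,z^nR(z).
\label{contour}
\end{equation}
We continue $R$ from $\cE$ to the contours by the classical method of Carleman \cite{carleman}. On the complement of $[-1,1]$, define
\[
W(z)=\frac2\pi\arctan\Big(\frac{\xi\sqrt{1-z^{-2}}}{\sqrt{1-\xi^2}}\Big),\qquad
Q(z)=\frac{e^{\lambda W(z)}}{z^2\big(1+\sqrt{1-z^{-2}}\big)^2},
\]
with principal branches. Then $0<{\rm Re}\,W<1$, with boundary value $1$ on $\cE$ and $0$ on $\cD$. On the imaginary axis, $W$ is real and $W\ge\kappa$. At infinity, $W=\kappa+O(z^{-2})$. On the cut, $|Q|=e^\lambda$ on $\cE$ and $|Q|=1$ on $\cD$.

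The product $QR$ belongs to the Hardy space $H^2$ of each half plane. It is therefore the Cauchy integral of its jump across $[-1,1]$. We keep only the part of this integral over $\cE$ and insert the measured $R$:
\begin{equation}
R_\lambda(z)=\frac1{2\pi i\,Q(z)}\int_{\cE}dx\,\frac{Q(x+i0)-Q(x-i0)}{x-z}\,R_{\rm data}(x).
\label{carleman}
\end{equation}
The reconstruction is Eq.~(\ref{contour}) with the measured $F$ and with $R_\lambda$ in place of $R$.

The data error changes the jump by at most $2\varepsilon e^\lambda=2M$ in $L^2$. The omitted jump on $\cD$ has norm at most $CM$, because the Hilbert transform is bounded on $L^2$. The Cauchy--Schwarz inequality then gives
\[
|R-R_\lambda|\le CM(1+|z|)^2\,e^{-\lambda{\rm Re}W(z)}\,\big\|(x-z)^{-1}\big\|_{L^2(-1,1)} .
\]
The last norm is at most $(\pi/|{\rm Im}\,z|)^{1/2}$, and at most $C/|z|$ for $|z|\ge2$. On both contours, $\lambda\,{\rm Re}\,W\ge\lambda\kappa-C$ by the choice of $\rho$. Integration gives an error at most $CMe^{-\lambda\kappa}\rho^{n+2}$. The first term of Eq.~(\ref{contour}) adds at most $C\varepsilon$. This proves the upper bound.

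\topic{Optimality of the exponent}

We construct a GPD that has a large moment but is almost invisible in $\cE$. Put
\[
U(z)=e^{-\lambda}\cosh\big[\lambda(1-W(z))\big].
\]
On $\cE$, the boundary values of $1-W$ are imaginary and opposite on the two sides. Hence $U$ is holomorphic across $\cE$. It satisfies $|U|\le e^{-\lambda}$ on $\cE$ and $|U|\le1$ everywhere.

Let $d$ be the distance to the points $\pm\xi,\pm1$. The derivative of $W$ is
\[
W'(z)=\frac{2\xi\sqrt{1-\xi^2}}{\pi(z^2-\xi^2)\sqrt{z^2-1}} .
\]
For $j\le2$, the $j$-th derivative of $U$ is therefore $O(\lambda^jd^{-j})$ on $\cD$ and $O(e^{-\lambda}\lambda^jd^{-j})$ on $\cE$.

Choose a smooth, nonzero $\chi\ge0$ with compact support in $(\xi,1)$, and set
\[
S(z)=U(z)\,z^n\big[(z^2-\xi^2)(z^2-1)\big]^3\Big[\int dy\,\frac{\chi(y)}{y^2-z^2}\Big]^{n+7}.
\]
This function is bounded, holomorphic off the closure of $\cD$, and $O(z^{-n-2})$ at infinity. Consequently,
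\[
S(z)=\int_{\cD}dy\,\frac{{\rm sgn}(y)\,G(y)}{y-z}
\]
with a real $G\in C^2$. The functions $G$, $G'$, and $G''$ vanish at the four endpoints, and $|G''|\le C\lambda^2$.

Take $F=(y^2-\xi^2)G''$ on $\cD$ and $F=0$ on $\cE$. Integration by parts gives $h_\pm=0$ and $R=(x^2-\xi^2)S''$. Hence
\begin{equation}
|F|\le C\lambda^2\ \text{ on }\cD,\qquad |R|\le C\lambda^2e^{-\lambda}\ \text{ on }\cE .
\label{small}
\end{equation}
Similarly, $m_n=\int_{\cD}p_nG\,dy$, where $p_n=(n+2)(n+1)y^n-n(n-1)\xi^2y^{n-2}$. We write this integral with the contours $C_\pm$ and let $\rho\to\infty$:
\[
m_n=\frac1\pi\int_{-\infty}^\infty dv\,p_n(iv)\,S(iv).
\]
The integrand has a constant sign. For $|v|\ge\sqrt\lambda$, we have $U(iv)\ge\frac12e^{-\lambda W(iv)}\ge C'e^{-\lambda\kappa}$, and the remaining factors have modulus at least $C'v^{-2}$. Therefore $|m_n|\ge C'e^{-\lambda\kappa}\lambda^{-1/2}$.

Finally, multiply $F$ by $M/(C\lambda^2)$. By Eq.~(\ref{small}), both $F$ and $-F$ then satisfy the bound $M$ and agree with zero data within $\varepsilon$. Any method errs by at least $|m_n|$ on one of them. This proves Theorem 3. \hfill$\square$

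\vspace{0.15cm}
The exponent is $\kappa\simeq0.06$ at $\xi=0.1$, $\kappa=1/3$ at $\xi=1/2$, and $\kappa=1/2$ at $\xi=1/\sqrt2$. The reconstruction is thus of little use at small $\xi$, and it favors the large-$\xi$ kinematics of fixed-target experiments. The price is a larger momentum transfer, since $-t\ge4m_N^2\xi^2/(1-\xi^2)$ for the nucleon.

\section{ERBL data at a single scale}

One may ask whether polynomiality could replace evolution. At fixed $t$, the physical skewness of the nucleon is limited to $|\xi|\le\xi_0=[-t/(4m_N^2-t)]^{1/2}<1$. Polynomiality is guaranteed by the double-distribution representation \cite{diehl}
\[
H(x,\xi)=\int_{|\beta|+|\alpha|\le1}d\beta\,d\alpha\ \delta(x-\beta-\xi\alpha)\,k(\beta,\alpha).
\]

\noindent\textbf{Theorem 4.} \emph{Let $0<\xi_0<1$, and let $q$ be any smooth function with compact support in $0<|x|<1$. There is a smooth double distribution $k$, even in $\alpha$, such that $H(x,0)=q(x)$ and $H(x,\xi)=0$ whenever $|x|\le|\xi|\le\xi_0$.}

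\vspace{0.15cm}
\noindent\emph{Proof.} For $0<A<1$, put $B=\sqrt{1-A^2}$, and define $\ell\in(0,1)$ by
\[
\ell^{-2}=1+A^2(\xi_0^{-2}-1).
\]
Let $\varphi$ be smooth and even, with compact support in $\ell<|v|<1$. Its inverse Abel transform
\[
k_0(\varrho)=-\frac1\pi\int_\varrho^\infty dv\,\frac{\varphi'(v)}{\sqrt{v^2-\varrho^2}}
\]
is a smooth radial function supported in the unit disc. Its projection onto every axis is $\varphi$.

The function $k=k_0\big(\sqrt{\beta^2/A^2+\alpha^2/B^2}\big)/(AB)$ is supported in an ellipse, which lies in the rhombus because $A^2+B^2=1$. With $r=\sqrt{A^2+B^2\xi^2}$, the double distributions $k$ and $\beta k$ give, respectively,
\[
H=\frac1r\,\varphi\Big(\frac xr\Big)\qquad\text{and}\qquad
H=\frac{A^2x}{r^3}\,\varphi\Big(\frac xr\Big).
\]
Both vanish for $|x|\le\ell r$, and $\ell r\ge|\xi|$ for $|\xi|\le\xi_0$.

At $\xi=0$, these two GPDs are arbitrary smooth even and odd functions with compact support in $\ell A<|x|<A$. Such intervals cover $(0,1)$ as $A$ varies. A finite partition of unity completes the proof. \hfill$\square$

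\vspace{0.15cm}
Thus polynomiality and exact ERBL data at every physical $\xi$, for one $t$ and one scale, leave the zero-skewness distribution and its second moment undetermined. This holds even for $x\ll\xi_0$. Positivity and analyticity in $t$ are not imposed in this statement.

\section{Summary}

The J-PARC proposal of Ref.~\cite{kumano} concerns GPDs in the ERBL region. We have shown that this region determines the entire GPD at the same $\xi$ and $t$ once its scale dependence is included. For nonsinglet GPDs, including the $p\to n$ and $N\to\Delta$ transitions, an arbitrarily short interval and one scale derivative suffice through NLO. The same proof applies to any higher-order kernel of the form (\ref{adm}). At LO, two scales suffice for a nonsinglet, and three scales of the quark singlet also give the gluon. Nonsinglet moments are recovered at LO with the optimal exponent $(2/\pi)\arcsin\xi$. At one scale and one $t$, polynomiality does not give such a determination.

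These results hold at leading twist, and they start from GPD values. The amplitudes for $pp\to p\pi B$, with $B$ a nucleon or $\Delta$, are convolutions with hard kernels that were left uncalculated in Ref.~\cite{kss}. Their inversion is not addressed here. Pointwise ERBL values are given at the Born level by the imaginary part of the double deeply virtual Compton amplitude \cite{diehl,ddvcs}. It involves the charge-weighted quark GPD, so the case $m=3$ of Theorem 2 applies: exact data at four scales fix its nonsinglet and singlet parts as well as the gluon GPD. Singlet uniqueness at NLO, and error bounds for short intervals or beyond LO, remain to be studied.

\end{document}
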